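\documentclass[leqno,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\rd}{\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sP}{\mathscr P}
\newcommand{\sM}{\mathscr M}
\newcommand{\cG}{\mathcal G}
\newcommand{\EBE}{\mathrm{EBE}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hecke}{\mathrm{Hecke}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bp}{\mathbf p}
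\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title{Subexponential modifications of Higgs bundles\\ and the extended Bogomolny equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We find the optimal growth condition for the Kobayashi--Hitchin correspondence for the extended Bogomolny equation with isolated singularities.
For every compact connected structure group, solutions whose scalar field is $o(r^{-2})$ correspond bijectively to modifications of Higgs bundles of subexponential growth, essential singularities included; with $O(r^{-2})$ injectivity fails.
The Hecke modifications considered by He and Walpuski correspond exactly to the growth $O(r^{-1})$.
For these the correspondence is a homeomorphism which is compatible with bubbling and with collisions of singular points.
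\end{abstract}

\section{Introduction}

In the approach of Kapustin and Witten \cite{KW} to the geometric Langlands program, an 't~Hooft operator is an isolated singularity of a solution $(A,\phi,\xi)$ of the extended Bogomolny equation on $[0,1]\times\Sigma$.
It acts on Higgs bundles over the Riemann surface $\Sigma$ by scattering along the interval.
For $\phi=0$ and any compact structure group, Norbury \cite{Nor} proved that scattering is a homeomorphism from the space of solutions with prescribed Dirac type singularities to a space of Hecke modifications, and that it extends continuously when monopoles bubble.
Analogous correspondences on other $3$--manifolds can be found in \cite{CH,Smi,Moc,Yos}.
For the extended equation with unitary structure group, He and Walpuski \cite[Theorems 5.10 and A.3]{HW} obtained the bijection with Hecke modifications of Higgs bundles which Witten \cite{Wit} had predicted.

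All of these results concern solutions which look like a Dirac monopole near each singular point.
For the Bogomolny equation on Euclidean space, Mochizuki and Yoshino \cite{MY} showed that this follows from $|\xi|=O(r^{-1})$, where $r$ is the distance to the singular point.
On the other hand, an abelian dipole pointing along the interval has $|\xi|=O(r^{-2})$ and is invisible to scattering.
In the abelian theory nothing lies between these two rates.
In the non-abelian theory the intermediate range turns out to contain many solutions; to our knowledge it has not been studied before, even for $\phi=0$.

This article extends the correspondence to the whole of that range.
More precisely, we prove the following for every compact connected structure group and every finite singular set.
\begin{enumerate}
\item
Scattering is a bijection from the solutions with $|\xi|=o(r^{-2})$ to the modifications $\eta$ of Higgs bundles with $\log\|\eta(z)\|=o(|z|^{-1})$.
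Nothing is assumed about $A$, $\phi$, or derivatives at the singular points.
The growth rates of $\xi$ and $\eta$ match, and the Dirac type singularities are those with $|\xi|=O(r^{-1})$.
\item
Both thresholds are sharp: $o(r^{-2})$ cannot be relaxed to $O(r^{-2})$, and the criterion $O(r^{-1})$ cannot be relaxed by any unbounded factor.
\item
The hypothesis $i(\del_y)\phi=0$ of \cite{HW}, whose necessity is left open in \cite[Remark 4.5]{HW}, has to be imposed only at one end of the interval.
\item
For Dirac type singularities the correspondence is a homeomorphism of compactified moduli spaces, and it is continuous when singular points move and collide.
\end{enumerate}
The next four sections introduce the objects involved and lead up to the main result, Theorem~\ref{Thm_Main}, and its counterpart, Theorem~\ref{Thm_Optimal}.
The third statement is Proposition~\ref{Prop_PhiY}, and the fourth is Theorem~\ref{Thm_Homeo}.

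As in \cite{Nor,HW}, we solve for a Hermitian metric, using the Dirichlet problem and the comparison inequalities of Donaldson \cite{Don} and Simpson \cite{Sim}.
The usual existence argument starts from an approximate solution whose error term is integrable.
Near an essential singularity of $\eta$ we have no such approximation.
The new ingredient which replaces it is Proposition~\ref{Prop_Key}.
Its proof folds a neighborhood of the singular point onto a half-space and applies the maximum principle to all exterior powers simultaneously.
At a maximum, an eigenvalue gap makes the error caused by folding exponentially small.
Our treatment of Dirac type singularities uses Kronheimer's lift along the Hopf map \cite{Kro}, as does \cite{MY}, together with a regularity theorem of Bando and Siu \cite{BS}.
We do not describe the fibers of the scattering map at the threshold $O(r^{-2})$, and we make no claims about faster growth.

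\section{Subexponential modifications of Higgs bundles}

Let $\Sigma$ be a closed connected Riemann surface with a conformal Riemannian metric.
Let $G$ be a compact connected Lie group with Lie algebra $\fg$.
Fix an embedding $G\subset\SU(n)$ with $n\geq2$; thus $G^\C\subset\SL_n(\C)$.
(Unitary groups are included, since $\mathrm U(n-1)\subset\SU(n)$.)
We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Hilbert--Schmidt norm.
A coweight is regarded as an element $\lambda\in i\fg$ with $e^{2\pi i\lambda}=1$, so that $z^\lambda\in G^\C$ for $z\in\C^*$.
For dominant coweights, $\mu\leq\lambda$ means that $\lambda-\mu$ is a sum of positive coroots.

A \textbf{Higgs bundle} $(\sP,\varphi)$ consists of a holomorphic principal $G^\C$--bundle $\sP$ over $\Sigma$ and $\varphi\in H^0(\Sigma,K_\Sigma\otimes\ad\sP)$.

\begin{definition}
A \textbf{modification} of $(\sP,\varphi)$ at a finite set $Z\subset\Sigma$ is a Higgs bundle $(\sP',\varphi')$ with an isomorphism $\eta\colon(\sP,\varphi)\to(\sP',\varphi')$ over $\Sigma\setminus Z$.
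Choose a coordinate $z$ centered at $z_0\in Z$ and holomorphic trivializations of both bundles near $z_0$.
This turns $\eta$ into a holomorphic map from a punctured disc to $G^\C$.
At $z_0$ the modification is called
\begin{enumerate}
\item \textbf{exponential} if $\log\|\eta\|=O(|z|^{-1})$,
\item \textbf{subexponential} if $\log\|\eta\|=o(|z|^{-1})$, and
\item \textbf{Hecke} if $\eta$ is meromorphic.
\end{enumerate}
In the last case there is a unique dominant coweight $\lambda$, the \textbf{type}, such that $\eta=z^\lambda$ in suitable trivializations.
\end{definition}

These conditions do not depend on the choices made.
Since $\det\eta=1$, we have $\|\eta^{-1}\|\leq\|\eta\|^{n-1}$; hence they are symmetric in $\eta$ and $\eta^{-1}$.

\begin{example}\label{Ex_Modifications}
Write $\varphi=\Phi\,\rd z$ on a disc.
Every holomorphic map $\eta$ from the punctured disc to $G^\C$ for which $\eta\Phi\eta^{-1}$ extends holomorphically defines a modification by regluing.
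For $G=\SU(2)$ one can take
\[
 \Phi=0,\quad \eta=\begin{pmatrix}1&f(1/z)\\0&1\end{pmatrix}
 \qquad\text{or}\qquad
 \Phi=\begin{pmatrix}0&1\\z&0\end{pmatrix},\quad \eta=\exp(\Phi/z)
\]
with $f$ entire.
In the second case $\eta$ has an essential singularity and $\log\|\eta\|=O(|z|^{-1/2})$.
\end{example}

\begin{definition}
Fix a Higgs bundle $(\sP_0,\varphi_0)$ and a finite set $S\subset(0,1)\times\Sigma$.
Let $t_1<\dots<t_m$ be the \textbf{heights} of $S$, that is, the first coordinates of its points.
A \textbf{sequence of modifications} along $S$ consists of modifications
\[
 \eta_j\colon(\sP_{j-1},\varphi_{j-1})\to(\sP_j,\varphi_j)\quad\text{at}\quad\{z:(t_j,z)\in S\}
\]
for $j=1,\dots,m$.
An \textbf{isomorphism} from $(\eta_j)$ to $(\tilde\eta_j)$ consists of isomorphisms of Higgs bundles $\zeta_j$ with $\zeta_0=\mathrm{id}$ and $\zeta_j\eta_j=\tilde\eta_j\zeta_{j-1}$.
For $p=(t_j,z_0)\in S$ we write $\eta_p$ for the germ of $\eta_j$ at $z_0$.
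The set of isomorphism classes of sequences for which every $\eta_p$ is subexponential is denoted by $\sM^\Mod(S)$.
\end{definition}

\section{Isolated singularities and the extended Bogomolny equation}

Equip $\R\times\Sigma$ with the product metric and denote the coordinate on $\R$ by $y$.
Our Laplacian $\Delta$ is the non-negative one; thus $u$ is subharmonic if $\Delta u\leq0$.

\begin{definition}
Let $P$ be a principal $G$--bundle over a domain in $\R\times\Sigma$.
A connection $A$, a $1$--form $\phi$ with values in $\ad P$, and a section $\xi$ of $\ad P$ satisfy the \textbf{extended Bogomolny equation} if
\begin{equation}\label{Eq_EBE}
 F_A-\tfrac12[\phi\wedge\phi]=*\rd_A\xi,\qquad \rd_A\phi=*[\xi,\phi],\qquad \rd_A^*\phi=0.
\end{equation}
We abbreviate $\phi_y:=i(\del_y)\phi$.
\end{definition}

Near a point $p$ we always use coordinates $(y,z)$ centered at $p$, with $z$ holomorphic, in which the metric is
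\[
 \rd y^2+\varrho|\rd z|^2\quad\text{with}\quad\varrho=1+O(|z|^2);
 \qquad\text{and we set}\quad r:=(y^2+|z|^2)^{1/2}.
\]
The \textbf{Dirac monopole} of type $\lambda$ is the abelian solution $(A_\lambda,\xi_\lambda)$ of $F_A=*\rd_A\xi$ on Euclidean $\R^3\setminus\{0\}$ with $\xi_\lambda=i\lambda/2r$.

\begin{definition}
A solution of \eqref{Eq_EBE} has a \textbf{Dirac type singularity} of type $\lambda$ at $p$ if there are an $\alpha>0$ and an identification of $P$ with the bundle of the Dirac monopole near $p$ such that for every $q\geq0$
\[
 \nabla_{A_\lambda}^q(A-A_\lambda)=O(r^{-q-1+\alpha}),\quad
 \nabla_{A_\lambda}^q\phi=O(r^{-q}),\quad
 \nabla_{A_\lambda}^q(\xi-\xi_\lambda)=O(r^{-q-1+\alpha}).
\]
\end{definition}

This is the notion of \cite[Definition 3.6]{HW}.
The normal coordinates used there differ from ours by $O(r^3)$, which is immaterial.

\begin{prop}\label{Prop_Bochner}
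If \eqref{Eq_EBE} holds, then both $\psi=\xi$ and $\psi=\phi_y$ satisfy
\[
 \nabla_A^*\nabla_A\psi=\sum_j[\phi_j,[\phi_j,\psi]]+[\xi,[\xi,\psi]].
\]
In particular, $|\xi|$ and $|\phi_y|$ are subharmonic.
\end{prop}

\begin{proof}
In an oriented orthonormal frame containing $\del_y$, with summation over repeated indices, \eqref{Eq_EBE} reads
\[
 F_{jk}=[\phi_j,\phi_k]+\epsilon_{jkl}\nabla_l\xi,\qquad
 \epsilon_{jkl}\nabla_j\phi_k=[\xi,\phi_l],\qquad \nabla_j\phi_j=0.
\]
By the Bianchi identity,
$\nabla_l\nabla_l\xi=-\epsilon_{jkl}[\nabla_l\phi_j,\phi_k]=-[[\xi,\phi_k],\phi_k]$.
Since $\del_y$ is parallel,
\begin{align*}
 \nabla_j\nabla_j\phi_y
 &=\nabla_j\nabla_y\phi_j+\epsilon_{jyl}\nabla_j[\xi,\phi_l]\\
 &=[F_{jy},\phi_j]+\epsilon_{jyl}[\nabla_j\xi,\phi_l]-[\xi,[\xi,\phi_y]]
 =[[\phi_j,\phi_y],\phi_j]-[\xi,[\xi,\phi_y]].
\end{align*}
The last assertion follows from Kato's inequality, because $\ad_X^2\leq0$ for $X\in\fg$.
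\end{proof}

\section{The boundary value problem over $[0,1]\times\Sigma$}

From now on fix a $G$--bundle $P_0$ over $\Sigma$, a pair $(A_0,\phi_0)$ on $P_0$ with $\rd_{A_0}\phi_0=0$ and $\rd_{A_0}^*\phi_0=0$, and a finite set $S\subset(0,1)\times\Sigma$.
Denote by $(\sP_0,\varphi_0)$ the Higgs bundle defined by $(A_0,\phi_0)$, and set
\[
 M:=([0,1]\times\Sigma)\setminus S.
\]

\begin{definition}\label{Def_Solution}
A \textbf{solution over $M$} consists of a $G$--bundle $P$ over $M$, an identification of $P|_{\{0\}\times\Sigma}$ with $P_0$, and a smooth solution $(A,\phi,\xi)$ of \eqref{Eq_EBE} such that
\begin{enumerate}
\item $A$ and $\phi$ pull back to $A_0$ and $\phi_0$ on $\{0\}\times\Sigma$,
\item $\phi_y=0$ on $\{0\}\times\Sigma$, and
\item $\xi=0$ on $\{1\}\times\Sigma$.
\end{enumerate}
An \textbf{isomorphism} of solutions is a bundle isomorphism which matches the fields and is the identity on $P_0$.
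The set of isomorphism classes of solutions with
\[
 |\xi|=o(r^{-2})\quad\text{at every }p\in S
\]
is denoted by $\sM^\EBE(S)$.
\end{definition}

For $p\in S$ let $\cG_p$ be the Green's function of $[0,1]\times\Sigma$ with pole at $p$, normalized by $r\cG_p\to1$, with Neumann condition at $y=0$ and Dirichlet condition at $y=1$.
It satisfies $0\leq\cG_p\lesssim\mathrm{dist}(\cdot,p)^{-1}$ uniformly in $p$.

\begin{prop}\label{Prop_Max}
Let $u\geq0$ be continuous on $M$, and smooth and subharmonic where it is positive.
Suppose that $u=0$ at $y=1$, that $|\del_yu|\leq c$ at $y=0$ wherever $u>0$, and that $\limsup ru\leq c_p$ at each $p\in S$.
Then
\[
 u\leq c(1-y)+\sum_{p\in S}c_p\cG_p.
\]
The analogous statement holds with the two ends exchanged.
\end{prop}

\begin{proof}
For $\eps>0$ the function $u-(c+\eps)(1-y)-\sum(c_p+\eps)\cG_p$ vanishes at $y=1$ and tends to $-\infty$ at $S$.
It has no positive maximum at $y=0$, since its $y$--derivative would be at least $\eps$ there.
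By the strong maximum principle it has none in the interior.
\end{proof}

\begin{prop}\label{Prop_PhiY}
Every solution over $M$ satisfies $\phi_y=0$.
The same is true if condition \textup{(2)} of Definition~\ref{Def_Solution} is replaced by the requirements that $\phi_y=0$ on $\{1\}\times\Sigma$ and $\phi_y=o(r^{-1})$ at $S$.
\end{prop}

\begin{proof}
The equations $\rd_A^*\phi=0$ and $\rd_{A_0}^*\phi_0=0$ imply $\nabla_y\phi_y=0$ at $y=0$.
Suppose that $\phi_y$ vanishes there as well.
Extend the bundle and the coefficients of the linear equation in Proposition~\ref{Prop_Bochner} smoothly to $y<0$, and extend $\phi_y$ by zero.
The result is a solution which vanishes on an open set.
By unique continuation \cite{Aro}, it vanishes identically.
Under the alternative hypotheses, apply Proposition~\ref{Prop_Max} to $|\phi_y|$ with $c=c_p=0$.
\end{proof}

\begin{remark}
Some boundary condition on $\phi_y$ is needed.
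If $(P_0,A_0,\phi_0)$ is trivial and $\theta\in\fg$, then the trivial connection, $\phi=\theta\,\rd y$, and $\xi=0$ satisfy \eqref{Eq_EBE} as well as (1) and (3).
For the role of boundary conditions in reducing \eqref{Eq_EBE}, compare \cite[Section 10.1]{KW}.
\end{remark}

\section{Scattering}

Suppose that $\phi_y=0$.
Write $\phi=\varphi-\varphi^*$ with $\varphi$ of type $(1,0)$ along $\Sigma$, and set $\mathfrak d_y:=\nabla_{A,\del_y}-i\xi$.
By \cite[Proposition 4.7]{HW}, \eqref{Eq_EBE} is equivalent to
\begin{gather}
 \bar\del_A\varphi=0,\qquad[\mathfrak d_y,\bar\del_A]=0,\qquad[\mathfrak d_y,\varphi]=0,\label{Eq_Complex}\\
 i\Lambda(F_A+[\varphi\wedge\varphi^*])-i\nabla_{A,\del_y}\xi=0.\label{Eq_Real}
\end{gather}
The first group of equations is encoded by the following notion, whose name is borrowed from \cite{MY}.

\begin{definition}
A \textbf{mini-holomorphic Higgs bundle} over a domain in $\R\times\Sigma$ is a principal $G^\C$--bundle with an atlas of \textbf{holomorphic frames}, together with a field $\varphi$.
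The transition functions are required to be independent of $y$ and holomorphic in $z$, and in every holomorphic frame $\varphi=\Phi(z)\,\rd z$ with $\Phi$ holomorphic and $\fg^\C$--valued.
\end{definition}

By Proposition~\ref{Prop_PhiY} and \eqref{Eq_Complex}, a solution over $M$ makes the complexification of $P$ into a mini-holomorphic Higgs bundle.
The holomorphic frames are those annihilated by $\bar\del_A$ and $\mathfrak d_y$.
Between consecutive heights of $S$ such a bundle is pulled back from a Higgs bundle over $\Sigma$, and transport in the $y$--direction across a height is a modification.
The resulting sequence of modifications is called the \textbf{scattering data} of the solution.
Conversely, gluing the pullbacks of the $(\sP_j,\varphi_j)$ by means of the $\eta_j$ produces a mini-holomorphic Higgs bundle over $M$ which agrees with $(\sP_0,\varphi_0)$ at $y=0$.
Up to isomorphism these two constructions are inverse to each other.

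Here is our main result.

\begin{theorem}\label{Thm_Main}
Taking scattering data defines a bijection
\[
 \sM^\EBE(S)\to\sM^\Mod(S).
\]
Moreover, for every element of $\sM^\EBE(S)$ and every $p\in S$ the following hold:
\begin{enumerate}
\item
For $0<\kappa<1$, we have $|\xi|=O(r^{-1-\kappa})$ at $p$ if and only if $\log\|\eta_p\|=O(|z|^{-\kappa})$.
\item
We have $|\xi|=O(r^{-1})$ at $p$ if and only if $\eta_p$ is Hecke, if and only if the singularity at $p$ is of Dirac type.
In this case the types agree.
\end{enumerate}
\end{theorem}

For unitary groups, restricting to Hecke modifications of given types recovers the correspondence of \cite{HW}.
The next result shows that the growth conditions cannot be improved.

\begin{theorem}\label{Thm_Optimal}
\leavevmode
\begin{enumerate}
\item
Taking scattering data maps the isomorphism classes of solutions with $|\xi|=O(r^{-2})$ onto those of exponential sequences of modifications.
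If $G\neq\{1\}$, $S\neq\emptyset$, and $(P_0,A_0,\phi_0)$ is trivial, then this map is not injective.
\item
Let $G=\SU(2)$, $\phi_0=0$, and $S=\{p\}$.
For every unbounded non-increasing function $\varpi\colon(0,\infty)\to[1,\infty)$ there is a solution over $M$ with $|\xi|=O(\varpi(r)/r)$ whose singularity is not of Dirac type.
\end{enumerate}
\end{theorem}

Theorem~\ref{Thm_Main} is proved in Sections~\ref{Sec_Metrics} to \ref{Sec_Dirac}, and Theorem~\ref{Thm_Optimal} in Section~\ref{Sec_Optimal}.

\section{Harmonic metrics}\label{Sec_Metrics}

A \textbf{metric} $h$ on a mini-holomorphic Higgs bundle is a reduction of its structure group to $G$.
It induces a Hermitian metric on the associated vector bundle $E$ of rank $n$.
In a holomorphic frame this is a matrix function $H$ with values in $\exp(i\fg)$.
As for the Chern connection, $h$ determines unique fields $(A,\phi,\xi)$ with $\phi_y=0$ which induce the given mini-holomorphic structure.
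They satisfy \eqref{Eq_Complex} and
\begin{equation}\label{Eq_Xi}
 2i\xi=H^{-1}\del_yH.
\end{equation}
Twice the left-hand side of \eqref{Eq_Real} is
\begin{equation}\label{Eq_M}
 \fm(h):=-\del_y(H^{-1}\del_yH)-4\varrho^{-1}\bigl(\del_{\bar z}(H^{-1}\del_zH)-[\Phi,H^{-1}\Phi^\dagger H]\bigr).
\end{equation}
We call $h$ \textbf{harmonic} if $\fm(h)=0$.
This condition is invariant under reflections in $y$.
Denote by $h_0$ the metric on $\sP_0$ given by $P_0$.
A solution with prescribed scattering data is then the same as a harmonic metric satisfying
\begin{equation}\label{Eq_BC}
 h=h_0\ \text{ at }y=0\qquad\text{and}\qquad\del_yH=0\ \text{ at }y=1.
\end{equation}

Following \cite[Section 8]{HW}, we sometimes multiply by a circle with coordinate $\vartheta$ and use the holomorphic coordinate $w=y+i\vartheta$.
This turns $(E,\varphi)$ into a Higgs bundle over a K\"ahler surface, and $\fm(h)$ into $2i\Lambda(F_h+[\varphi\wedge\varphi^*])$.

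For two metrics set
\[
 d(h,k):=|\log(k^{-1}h)|.
\]
This is the fiberwise distance in the symmetric space $G^\C/G$.
By \eqref{Eq_Xi}, $y\mapsto H(y,z)$ has speed $2|\xi|$.

\subsection{Differential inequalities}

\begin{prop}\label{Prop_Ineq}
Let $h$ and $k$ be metrics.
\begin{enumerate}
\item
$\Delta d(h,k)\leq|\fm(h)|+|\fm(k)|$ wherever $h\neq k$, and hence weakly everywhere.
\item
If $h$ and $k$ are harmonic, then $\log\tr\wedge^j(h^{-1}k)$ is subharmonic for every $j$.
\item
If $h$ and $k$ are harmonic on a ball of small radius $2\tau$ centered at $x$, and $k$ is independent of $y$, then the field $\xi$ of $h$ satisfies
\[
 |\xi(x)|\lesssim\tau^{-1}\sup d(h,k).
\]
The constant depends only on the Riemannian metric.
\end{enumerate}
\end{prop}

The first two assertions are standard.
The third is an analogue of Cheng's gradient estimate for harmonic maps \cite{Che}; what matters below is that it is linear in $d$.

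\begin{proof}
Assertion (2) is \cite[Lemma 3.1(d)]{Sim} applied to $\wedge^jE$.

Write $h=ke^s$ and $\Psi(t):=(e^t-1)/t$.
At a given point choose a $k$--unitary basis in which $s=\mathrm{diag}(s_1,\dots,s_n)$.
For $\zeta\in\{w,z\}$ let $\nabla_\zeta$ be the Chern connection of $k$.
The entries of $\Theta_\zeta:=H^{-1}\del_\zeta H-K^{-1}\del_\zeta K=e^{-s}\nabla_\zeta e^s$ are $\Psi(s_m-s_l)(\nabla_\zeta s)_{lm}$.
Hence $\frac12\del_\zeta|s|^2=\tr(s\Theta_\zeta)$ and
\[
 \tfrac12\del_{\bar\zeta}\del_\zeta|s|^2=\tr(s\,\del_{\bar\zeta}\Theta_\zeta)+\sum_{l,m}\Psi(s_m-s_l)|(\nabla_\zeta s)_{lm}|^2.
\]
Furthermore,
\[
 \tr\bigl(s[\Phi,e^{-s}\Phi^*e^s-\Phi^*]\bigr)=\sum_{l,m}(s_l-s_m)(e^{s_l-s_m}-1)|\Phi_{lm}|^2\geq0.
\]
Therefore,
\begin{equation}\label{Eq_Identity}
 \tfrac12\Delta|s|^2\leq\tr\bigl(s(\fm(h)-\fm(k))\bigr)
 -4\sum_{l,m}\Psi(s_m-s_l)\bigl(|(\nabla_ws)_{lm}|^2+\varrho^{-1}|(\nabla_zs)_{lm}|^2\bigr).
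\end{equation}
The terms with $l=m$ contribute at least $|\rd|s||^2$ to the subtracted sum.
This proves (1).

In the situation of (3), $\nabla_ws=\frac12\del_ys$ is self-adjoint.
With $t_{lm}:=s_l-s_m$, \eqref{Eq_Identity} and \eqref{Eq_Xi} give
\[
 \tfrac12\Delta|s|^2\leq-\sum_{l,m}\frac{\sinh t_{lm}}{t_{lm}}|(\del_ys)_{lm}|^2
 \leq-\sum_{l,m}\frac{2\cosh t_{lm}-2}{t_{lm}^2}|(\del_ys)_{lm}|^2=-4|\xi|^2.
\]
The middle inequality follows by comparing Taylor coefficients.
Integration against a cut-off function shows that the integral of $|\xi|^2$ over the ball of radius $\tau$ is $\lesssim\tau\sup|s|^2$.
Since $|\xi|$ is subharmonic, the mean value inequality yields (3).
\end{proof}

\subsection{The Dirichlet problem and regularity}

\begin{prop}\label{Prop_Dirichlet}
Let $N$ be a compact connected domain with smooth non-empty boundary in $\R\times\Sigma$ or in $\Sigma$, and let $k$ be a metric over $N$.
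There is a unique harmonic metric over $N$ which agrees with $k$ on $\del N$.
\end{prop}

Over a domain in $\Sigma$, harmonic means that the $y$--independent extension is harmonic.

\begin{proof}
On a Higgs vector bundle over a compact K\"ahler manifold with non-empty boundary, the equation $i\Lambda(F_h+[\varphi\wedge\varphi^*])=0$ has a unique smooth solution with given boundary values.
This is \cite[Theorem 1]{Don} for $\varphi=0$; for the general case, which builds on \cite[Section 6]{Sim}, see \cite[Theorem 5.1]{ZZZ}.
Apply this to $E$ over $S^1\times N$, respectively $N$.
By uniqueness the solution $h$ is $S^1$--invariant.
It is unimodular, because $\log\det H$ is harmonic and vanishes on the boundary.

It remains to see that $h$ is a reduction to $G$.
Since $\SL_n(\C)/G^\C$ is affine \cite{Mat}, there is a vector $v$ in a representation of $\SL_n(\C)$ whose orbit is closed and whose stabilizer is $G^\C$.
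By \cite{KN}, the unimodular inner products on $\C^n$ which minimize $|v|$ form a single $G^\C$--orbit.
This orbit is geodesically convex, so it contains a $G$--invariant inner product.
We may assume that this is the inner product used to define $H$.
A unimodular metric is then a reduction to $G$ exactly if it minimizes $|v|$ at every point.
Now $v$ defines a holomorphic section of the associated bundle which is annihilated by $\varphi$.
By the Bochner formula, $|v|_h^2$ is subharmonic.
It takes its least possible value on $\del N$, and hence everywhere.
\end{proof}

\begin{theorem}[{\cite[Proposition 1]{BS}; see also \cite[Appendix C]{JW}}]\label{Thm_BS}
Let $H$ be a positive Hermitian matrix function of class $W^{1,2}$ on a K\"ahler manifold.
Suppose that $H$ and $H^{-1}$ are bounded, and that $\Lambda\bar\del(H^{-1}\del H)$, taken in the weak sense, is bounded.
Then $H\in C^{1,\alpha}_{\mathrm{loc}}$ for every $\alpha<1$, with estimates depending only on these bounds and on the geometry.
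\end{theorem}

\begin{prop}\label{Prop_Regularity}
A family of harmonic metrics for which $H$, $H^{-1}$, and $\Phi$ are locally uniformly bounded is locally bounded in $C^\infty$.
This holds up to $y=0$ if the values of $H$ there are fixed, and up to $y=1$ if $\del_yH=0$ there.
\end{prop}

\begin{proof}
In the interior this follows from Theorem~\ref{Thm_BS} and Schauder estimates.
At $y=1$ use even reflection.
At $y=0$ let $K$ be the $y$--independent extension of the boundary values.
Proposition~\ref{Prop_Ineq}(1) and a barrier give $d(H,K)\lesssim y$.
Rescale a ball of radius $\tau/2$ centered at height $\tau$ to unit size.
On it $H$ has oscillation $O(\tau)$ and, by the interior estimate, bounded gradient.
Thus $\fm(h)=0$ can be read as a linear equation with bounded coefficients and right-hand side $O(\tau^2)$.
Consequently, the rescaled gradient is $O(\tau)$; that is, $\nabla H$ is bounded up to the boundary.
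Boundary $L^p$ and Schauder estimates finish the proof.
\end{proof}

\section{Uniqueness of $h$}\label{Sec_Uniqueness}

The following notation is used up to the end of Section~\ref{Sec_Dirac}.
Fix a mini-holomorphic Higgs bundle over $M$ and coordinates centered at $p\in S$.
We have
\[
 \Delta\log(1/r)=r^{-2}+O(1)\qquad\text{and}\qquad\Delta r^{-1}=O(r^{-1}).
\]
Choose $R\leq1/4$ so small that the cylinders $\{|y|\leq2R,\,|z|\leq2R\}$ around the points of $S$ are disjoint and lie in the interior, and that on them $\frac12\leq\varrho\leq2$ and both
\[
 \log(1/r)\qquad\text{and}\qquad\Gamma:=r^{-1}+\log(1/r)
\]
have positive Laplacian.

Off the ray $\{z=0,\,y\leq0\}$ the bundle is pulled back from a Higgs bundle over the disc $\{|z|\leq2R\}$, the \textbf{upper} bundle.
Off the opposite ray it is pulled back from the \textbf{lower} bundle.
Using Proposition~\ref{Prop_Dirichlet}, choose harmonic metrics $k_+$ and $k_-$ on the upper and lower bundle, and regard them as $y$--independent harmonic metrics.
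Both are defined where $z\neq0$, and
\begin{equation}\label{Eq_Eta}
 1+d(k_+,k_-)\asymp1+\log\|\eta_p\|.
\end{equation}

\begin{prop}\label{Prop_Growth}
Let $h$ be a metric near $p$.
If $|\xi|=O(r^{-1-\kappa})$ with $0<\kappa\leq1$, then
\[
 d(h,k_\pm)=O(r^{-\kappa})\ \text{ on }\{\pm y\geq0\}\qquad\text{and}\qquad\log\|\eta_p\|=O(|z|^{-\kappa}).
\]
For $\kappa=1$ the same holds with $o$ in place of $O$.
If $|\xi|=O(r^{-1})$, then $\eta_p$ is Hecke.
\end{prop}

\begin{proof}
For $0\leq y\leq R$ and $|z|\leq R$,
\[
 d(h,k_\pm)(\pm y,z)\leq C+2\int_y^R|\xi(\pm t,z)|\,\rd t,
\]
and $2r(t,z)\geq r(y,z)+t-y$ in the range of integration.
This gives the bounds on $d(h,k_\pm)$, as well as the bound $O(\log(1/r))$ if $|\xi|=O(r^{-1})$.
The assertions about $\eta_p$ follow by setting $y=0$ and using \eqref{Eq_Eta}.
\end{proof}

In particular, the map in Theorem~\ref{Thm_Main} is well-defined.
It is injective by the next result.

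\begin{prop}\label{Prop_Unique}
There is at most one harmonic metric over $M$ which satisfies \eqref{Eq_BC} and $|\xi|=o(r^{-2})$ at $S$.
\end{prop}

\begin{proof}
If $h$ and $h'$ are two such metrics, then $d(h,h')$ is subharmonic, vanishes at $y=0$, and satisfies the Neumann condition at $y=1$.
By Proposition~\ref{Prop_Growth} it is $o(r^{-1})$ at $S$.
By Proposition~\ref{Prop_Max} it vanishes.
\end{proof}

\section{An a priori estimate}

A \textbf{weight} is a function of the form
\[
 b(r)=a+\eps r^{-1}+\log(1/r)\quad\text{with}\quad a\geq1\ \text{ and }\ \eps\geq0.
\]
It is decreasing, and for $r\leq1$ it satisfies $b(r/2)\leq2b(r)$ and $1/r\leq e^{b(r)}$.
We say that $b$ is \textbf{admissible} at $p$ if $d(k_+,k_-)\leq b(|z|)$ for $0<|z|\leq2R$.

\begin{prop}\label{Prop_Key}
Let $b$ be admissible at $p$, let $0<\delta\leq R/2$, and let $h$ be a harmonic metric over $\Omega:=\{\delta\leq r\leq R\}$.
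If, for both signs,
\[
 d(h,k_\pm)\leq2b(r)\quad\text{on}\quad\del\Omega\cap\{\pm y\geq0\},
\]
then
\[
 d(h,k_\pm)\lesssim b(r)\quad\text{on}\quad\Omega\cap\{\pm y\geq0\}.
\]
The constant depends only on $n$ and the Riemannian metric; in particular, it is independent of $a$, $\eps$, $\delta$, and the Higgs bundles.
\end{prop}

\begin{proof}
All constants in this proof have the stated dependence.
Denote by $\mu_1^\pm\geq\dots\geq\mu_n^\pm$ the logarithms of the eigenvalues of $h^{-1}k_\pm$; their sum is zero.
For $0\leq j\leq n$ set
\[
 T_j^\pm:=\wedge^j(h^{-1}k_\pm)\qquad\text{and}\qquad u_j^\pm:=\log\tr T_j^\pm.
\]
These functions are subharmonic by Proposition~\ref{Prop_Ineq}(2).
We have $u_0^\pm=u_n^\pm=0$ and
\begin{equation}\label{Eq_U}
 0\leq\mu_1^\pm+\dots+\mu_j^\pm\leq u_j^\pm\leq\mu_1^\pm+\dots+\mu_j^\pm+n.
\end{equation}
In particular, $u_j^\pm\leq n\,d(h,k_\pm)+n$ and $d(h,k_\pm)\leq n\max_ju_j^\pm$.

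On $\Omega^+:=\Omega\cap\{y\geq0\}$ define
\[
 v_j(y,z):=u_j^+(y,z)+u_j^-(-y,z)\qquad\text{and}\qquad B:=a+\eps\Gamma+\log(1/r)-y.
\]
The functions $v_j$ are smooth and subharmonic.
The barrier $B$ satisfies $\Delta B>0$, $\frac12b\leq B\leq2b$, and $\del_yB=-1$ at $y=0$.
With $c_j:=j(n-j)$ set
\[
 L:=\max_{0<j<n}\max_{\Omega^+}\frac{v_j}{c_jB}.
\]
Then $d(h,k_\pm)\lesssim Lb(r)$ on $\Omega\cap\{\pm y\geq0\}$.
It therefore suffices to bound $L$, and in doing so we may assume that $L$ exceeds any given constant.
Let the maximum be achieved at the index $j$ and the point $x$.

\medskip\noindent\textbf{Step 1.}
\emph{The point $x$ lies in $\{y=0\}\setminus\del\Omega$, and $\del_yv_j(x)\leq-L$.}

The function $v_j-Lc_jB$ achieves its maximum, zero, at $x$.
Its Laplacian is negative, so $x$ is not an interior point of $\Omega^+$.
On $\del\Omega$ we have $v_j\leq6nb\leq12nB$, so $x\notin\del\Omega$ if $L>12n$.
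Hence $x$ lies on the plane $y=0$, and $\del_y(v_j-Lc_jB)\leq0$ at $x$.

\medskip
From now on write $\tau:=r(x)$ and $b:=b(\tau)$.

\medskip\noindent\textbf{Step 2.}
\emph{We have $|\xi(x)|\lesssim Lb/\tau$.}

Let $Q$ be the intersection of $\Omega$ with the coordinate ball of radius $\tau/2$ centered at $x$.
On $Q$ we have $r\geq|z|\geq\tau/2$.
Thus $k_+$ and $k_-$ are both defined on $Q$, and $d(k_+,k_-)\leq2b$ there.
Consequently, for both signs,
\[
 d(h,k_\pm)\lesssim Lb\ \text{ on }Q\qquad\text{and}\qquad d(h,k_\pm)\lesssim b\ \text{ on }Q\cap\del\Omega,
\]
and the same bounds hold for $u_j^\pm$.

Let $t$ be the coordinate distance from $x$ to $\del\Omega$, and suppose that $t\leq\tau/8$.
At the nearest boundary point, $\Omega$ is touched from the outside by a ball of radius $\tau/8$.
The usual barrier for the exterior sphere condition, applied to the subharmonic functions $u_j^\pm$ on $Q$, gives
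\[
 \tfrac12Lb\leq v_j(x)=u_j^+(x)+u_j^-(x)\lesssim b+Lb\,t/\tau.
\]
Since $L$ is large, $t\gtrsim\tau$ in every case.
Thus $Q$ contains a ball centered at $x$ of radius comparable to $\tau$.
Apply Proposition~\ref{Prop_Ineq}(3) on this ball with $k=k_+$.

\medskip\noindent\textbf{Step 3.}
\emph{At $x$, the endomorphisms $\hat T^\pm:=T_j^\pm/\tr T_j^\pm$ satisfy $|\hat T^+-\hat T^-|_h\lesssim e^{nb-Lb/8}$.}

At $x$ we have $v_j=Lc_jB$ and $v_{j\pm1}\leq Lc_{j\pm1}B$.
Since $2c_j-c_{j-1}-c_{j+1}=2$,
\[
 2v_j-v_{j-1}-v_{j+1}\geq2LB\geq Lb.
\]
Because $x$ is fixed by the reflection, \eqref{Eq_U} turns this into
\[
 (\mu_j^+-\mu_{j+1}^+)+(\mu_j^--\mu_{j+1}^-)\geq Lb-4n.
\]
If $L\geq8n$, then one of the two summands is at least $Lb/4$.
The rest of this step is symmetric in the two signs, so suppose that it is the first.

Let $\gamma$ be the largest eigenvalue of $T_j^+$, and let $\Pi$ be the $h$--orthogonal projection onto its eigenline.
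All other eigenvalues are at most $e^{-Lb/4}\gamma$.
The $h$--self-adjoint endomorphisms $T_j^\pm$ represent the Hermitian forms induced by $k_\pm$.
Since $d(k_+,k_-)\leq b$ at $x$,
\[
 e^{-nb}T_j^+\leq T_j^-\leq e^{nb}T_j^+.
\]
Therefore, for both signs,
\[
 \tr\bigl(T_j^\pm(1-\Pi)\bigr)\leq2^ne^{nb-Lb/4}\gamma\qquad\text{and}\qquad\tr T_j^\pm\geq e^{-nb}\gamma.
\]
As $\hat T^\pm$ is positive and of trace one,
\[
 |\hat T^\pm-\Pi|_h^2=\tr(\hat T^\pm)^2-2\tr(\hat T^\pm\Pi)+1\leq2\tr\bigl(\hat T^\pm(1-\Pi)\bigr)\leq2^{n+1}e^{2nb-Lb/4}.
\]

\medskip\noindent\textbf{Step 4.}
\emph{We have $L\lesssim1$.}

The metrics $k_\pm$ are independent of $y$.
Thus \eqref{Eq_Xi} gives $\del_yu_j^\pm=-\tr(2i\xi\,\hat T^\pm)$, with $\xi$ acting on $\wedge^jE$.
By the preceding steps,
\[
 L\leq-\del_yv_j(x)=\tr\bigl(2i\xi(\hat T^+-\hat T^-)\bigr)\lesssim\frac{Lb}{\tau}\,e^{nb-Lb/8}\leq Le^{(n+2-L/8)b}.
\]
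Since $b\geq1$, this bounds $L$.
\end{proof}

\section{Construction of $h$}

\begin{prop}\label{Prop_Exist}
Suppose that $\eta_p$ is exponential for every $p\in S$.
There is a harmonic metric over $M$ which satisfies \eqref{Eq_BC} and $|\xi|=O(r^{-2})$ at $S$, and which has the following properties at each $p\in S$:
\begin{enumerate}
\item If $\eta_p$ is subexponential, then $|\xi|=o(r^{-2})$.
\item If $\log\|\eta_p\|=O(|z|^{-\kappa})$ with $0<\kappa<1$, then $|\xi|=O(r^{-1-\kappa})$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{Eq_Eta} there is an admissible weight at every $p\in S$.

\medskip\noindent\textbf{Step 1.}
\emph{Approximating problems.}

Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-\frac12]$, and equal to $1$ on $[\frac12,\infty)$.
Choose a metric $k$ over $M$ which equals $h_0$ at $y=0$, is independent of $y$ near $y=1$, and is given on $\{r\leq R\}$ around each $p$ by
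\[
 k=k_-\exp\bigl(\chi(y/r)\log(k_-^{-1}k_+)\bigr).
\]
This formula means $k=k_\pm$ where $\pm y\geq r/2$; elsewhere $|z|\geq r/2$.
Hence, for every admissible weight,
\begin{equation}\label{Eq_K}
 d(k,k_\pm)\leq2b(r)\quad\text{on}\quad\{r\leq R,\ \pm y\geq0\}.
\end{equation}
Extend all data to $[0,2]\times\Sigma$ by the reflection $y\mapsto2-y$.
Let $\hat M_\delta$ be the complement of the balls $\{r<\delta\}$ around the points of $S$ and their mirror images.
By Proposition~\ref{Prop_Dirichlet} there is a harmonic metric $h_\delta$ over $\hat M_\delta$ which agrees with $k$ on the boundary.
By uniqueness it is invariant under the reflection.
Thus it satisfies \eqref{Eq_BC}.

\medskip\noindent\textbf{Step 2.}
\emph{Uniform bounds.}

Let $X_\delta$ be the maximum of $d(h_\delta,k)$ over the spheres $\{r=R\}$.
If $b$ is admissible, then so is $b+X_\delta$.
By \eqref{Eq_K}, Proposition~\ref{Prop_Key} applies to this weight and yields
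\begin{equation}\label{Eq_Local}
 d(h_\delta,k)\leq C(b(r)+X_\delta)\quad\text{on}\quad\{\delta\leq r\leq R\},
\end{equation}
with $C$ independent of $b$ and $\delta$.

Fix a weight $b_*$ which is admissible at every point of $S$.
Let $\hat\cG$ be the sum of the Dirichlet Green's functions of $[0,2]\times\Sigma$ with poles at the points of $S$ and their mirror images.
It satisfies $\hat\cG\gtrsim1/r$ on the balls $\{r\leq R\}$.
For $\delta\leq\tau\leq R$ let $C_\tau$ be the maximum of $|\fm(k)|$ on $\hat M_\tau$.
Proposition~\ref{Prop_Ineq}(1), \eqref{Eq_Local} at $r=\tau$, and the maximum principle give
\begin{equation}\label{Eq_Global}
 d(h_\delta,k)\leq C_\tau\,y(2-y)+C'\tau\,(b_*(\tau)+X_\delta)\,\hat\cG\quad\text{on}\quad\hat M_\tau,
\end{equation}
with $C'$ independent of $\tau$ and $\delta$.
Evaluating on the spheres $\{r=R\}$, we find
\[
 X_\delta\leq C_\tau+C''\tau(b_*(\tau)+X_\delta).
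\]
Fix $\tau$ with $C''\tau\leq\frac12$.
It follows that $X_\delta$ is bounded by a constant $X$ as $\delta\to0$.

\medskip\noindent\textbf{Step 3.}
\emph{The limit.}

By \eqref{Eq_Local}, \eqref{Eq_Global}, and Proposition~\ref{Prop_Regularity}, a subsequence of $h_\delta$ converges smoothly on compact subsets of $M$ to a harmonic metric $h$ satisfying \eqref{Eq_BC}.
Let $b$ be any admissible weight at $p$, and let $x$ be a point with $r(x)=\tau\leq R/2$ and $\pm y\geq0$.
Every point of the ball of radius $\tau/4$ centered at $x$ satisfies $\pm y\geq0$ or $|z|\geq\tau/2$.
By \eqref{Eq_K} and \eqref{Eq_Local}, $d(h,k_\pm)\lesssim b(\tau)+X$ on this ball.
Proposition~\ref{Prop_Ineq}(3) gives
\begin{equation}\label{Eq_XiBound}
 |\xi|\lesssim\frac{b(r)+X}{r},
\end{equation}
with a constant independent of $b$.
In particular, $|\xi|=O(r^{-2})$.

If $\eta_p$ is subexponential, then for every $\eps>0$ there is an $a$ which makes $b$ admissible.
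Thus $\limsup r^2|\xi|\lesssim\eps$, which proves (1).
In the situation of (2), $d(k_+,k_-)\leq c|z|^{-\kappa}$ for some $c\geq1$.
Since $r^{-\kappa}\leq\tau^{-\kappa}(1+\tau/r)$, the weight with $a=c\tau^{-\kappa}$ and $\eps=c\tau^{1-\kappa}$ is admissible for every $\tau\leq R/2$.
Evaluating \eqref{Eq_XiBound} for this weight at $r=\tau$ proves (2).
\end{proof}

Together with Propositions~\ref{Prop_Growth} and \ref{Prop_Unique}, this proves the bijectivity and assertion (1) in Theorem~\ref{Thm_Main}.

\section{Dirac type singularities}\label{Sec_Dirac}

A Dirac type singularity has $|\xi|=O(r^{-1})$, and this bound makes $\eta_p$ Hecke by Proposition~\ref{Prop_Growth}.
The type of a Dirac type singularity is determined by the limit of the adjoint orbit of $2r\xi$.
The proof of Theorem~\ref{Thm_Main} is therefore completed by the following.

\begin{prop}
Let $h$ be a harmonic metric near $p$ with $|\xi|=o(r^{-2})$.
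If $\eta_p$ is Hecke of type $\lambda$, then the corresponding solution has a Dirac type singularity of type $\lambda$ at $p$.
\end{prop}

\begin{proof}
Choose frames of the lower and upper bundle in which $\eta_p=z^\lambda$.
The matrices of a metric and of the Higgs field in these frames are related by
\[
 H_-=(z^\lambda)^\dagger H_+z^\lambda\qquad\text{and}\qquad\Phi_+=z^\lambda\Phi_-z^{-\lambda}.
\]
Since $(r-y)(r+y)=|z|^2$, there is a metric $h_\lambda$ with matrices $(r-y)^\lambda$ and $(r+y)^{-\lambda}$, respectively.
It is annihilated by the Euclidean operator
\[
 \mathfrak e(H):=\del_y(H^{-1}\del_yH)+4\del_{\bar z}(H^{-1}\del_zH),
\]
and its connection and scalar field are those of the Dirac monopole of type $\lambda$.

\medskip\noindent\textbf{Step 1.}
\emph{The functions $d(h,h_\lambda)$ and $|\mathfrak e(H)|_h$ are bounded.}

Let $x$ be a point with $r(x)=\tau$ and $\pm y\geq0$.
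On the ball of radius $\tau/4$ centered at $x$, multiply the upper, respectively lower, frame by $\tau^{\pm\lambda/2}$, and rescale the ball to unit size.
In these \emph{rescaled charts} the matrix of $h_\lambda$ and its inverse are bounded in $C^\infty$, uniformly in $x$.
The coefficient $\Phi$ of $\rd z$ is bounded as well.
To see this in the lower frame, diagonalize $\lambda$, with eigenvalues $\lambda_l$.
Because $\Phi_+$ is holomorphic, $(\Phi_-)_{lm}$ vanishes to order at least $\lambda_m-\lambda_l$, and the change of frame multiplies it by $\tau^{(\lambda_l-\lambda_m)/2}$.
The upper frame is treated in the same way.

Since $\varrho=1+O(r^2)$, it follows that $|\fm(h_\lambda)|$ is bounded.
Hence $\Delta d(h,h_\lambda)\lesssim1$.
By Proposition~\ref{Prop_Growth}, applied to both metrics, $d(h,h_\lambda)=o(r^{-1})$.
The maximum principle gives $d(h,h_\lambda)\leq C(1-r^2)+\eps\Gamma$ on a small ball for a fixed $C$ and all $\eps>0$.
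Thus $d(h,h_\lambda)$ is bounded.

By Proposition~\ref{Prop_Regularity}, $h$ is bounded in $C^\infty$ in the rescaled charts.
In particular, $|\del_{\bar z}(H^{-1}\del_zH)|_h=O(r^{-2})$.
Therefore, by \eqref{Eq_M},
\[
 \mathfrak e(H)=4(1-\varrho^{-1})\del_{\bar z}(H^{-1}\del_zH)+4\varrho^{-1}[\Phi,H^{-1}\Phi^\dagger H]
\]
is bounded with respect to $h$.

\medskip\noindent\textbf{Step 2.}
\emph{The frames can be chosen such that $d(h,h_\lambda)=O(r^{1/2})$.}

Consider the Hopf map $(y,z)=(|u_1|^2-|u_2|^2,2u_1u_2)$, for which $r=|u|^2$.
On a punctured ball in $\C^2$ define
\[
 \tilde H:=(g_\pm^\dagger)^{-1}H_\pm g_\pm^{-1}\quad\text{with}\quad g_+:=(\sqrt2u_1)^{-\lambda}\quad\text{and}\quad g_-:=(\sqrt2u_2)^\lambda.
\]
The two expressions are defined for $u_1\neq0$ and $u_2\neq0$, respectively, and agree on the overlap.
The same construction takes $h_\lambda$ to the identity matrix.
Thus $\tilde H$ and $\tilde H^{-1}$ are bounded.
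The chain rule gives
\[
 \sum_{l=1}^2\del_{\bar u_l}(\tilde H^{-1}\del_{u_l}\tilde H)=r\,g_\pm\mathfrak e(H_\pm)g_\pm^{-1},
\]
which is bounded by Step 1.
Theorem~\ref{Thm_BS}, applied to rescaled balls of radius $|u|/2$, shows that $\nabla\tilde H=O(|u|^{-1})$.
In real dimension four this implies that $\tilde H\in W^{1,2}$ and that the above equation holds weakly across the origin.
By Theorem~\ref{Thm_BS} again, $\tilde H$ is $C^1$ at the origin.

The action $(u_1,u_2)\mapsto(e^{i\vartheta}u_1,e^{-i\vartheta}u_2)$ conjugates $\tilde H$ by $e^{-i\vartheta\lambda}$.
Hence $\tilde H(0)\in\exp(i\fg)$ commutes with $\lambda$.
Multiplying both frames by $\tilde H(0)^{-1/2}$ preserves $\eta_p=z^\lambda$ and achieves $\tilde H(0)=1$.
Then $d(h,h_\lambda)=d(\tilde H,1)=O(|u|)$.

\medskip\noindent\textbf{Step 3.}
\emph{Conclusion.}

In the rescaled charts $s:=\log(h_\lambda^{-1}h)$ is $O(\tau^{1/2})$ in $C^0$ and bounded in $C^\infty$.
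By interpolation, $\nabla_{A_\lambda}^qs=O(r^{-q+1/4})$ for every $q$.
The complex gauge transformation $e^{s/2}$ identifies the $G$--bundles defined by $h$ and $h_\lambda$.
Under this identification, the operators $\bar\del_A$ and $\mathfrak d_y$ of $h$ are those of the Dirac monopole conjugated by $e^{s/2}$, and $\varphi$ is conjugated by $e^{s/2}$ as well.
The required estimates follow with $\alpha=1/4$.
\end{proof}

\section{Bubbling and collisions}

Let $\bp=(p_1,\dots,p_\ell)$ be a tuple of points $p_i=(y_i,z_i)\in(0,1)\times\Sigma$, not necessarily distinct, and let $S$ be the underlying set.
Let $\bl=(\lambda_1,\dots,\lambda_\ell)$ be a tuple of dominant coweights, and set $\lambda_p:=\sum_{p_i=p}\lambda_i$.
Denote by
\[
 \overline\sM{}^\EBE(\bp,\bl)\subset\sM^\EBE(S)\qquad\text{and}\qquad\overline\sM{}^\Hecke(\bp,\bl)\subset\sM^\Mod(S)
\]
the subsets on which the singularity at each $p\in S$ is of Dirac type, respectively Hecke, of some type $\mu_p\leq\lambda_p$.
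Theorem~\ref{Thm_Main} identifies these two sets.

If $t$ is not a height of $S$, let $\sigma_t$ be the composition of the modifications below height $t$.
It is a modification of $(\sP_0,\varphi_0)$.
The germs of the $\sigma_t$ embed $\overline\sM{}^\Hecke(\bp,\bl)$ into a finite product of affine Grassmannians.
The image is a projective variety: it is cut out of a product of convolution varieties \cite{Zhu} by the closed condition that the Higgs field stays holomorphic.
We equip it with the classical topology.

\begin{definition}
Let $\bp_\nu\to\bp$.
Solutions $x_\nu$ with singular points $\bp_\nu$ \textbf{converge} to a solution $x$ over $M$ if, over every compact subset of $M$, their fields converge in $C^\infty$ after applying bundle isomorphisms which are the identity at $y=0$.

Sequences of modifications along $\bp_\nu$ \textbf{converge} to a sequence along $\bp$ if the following holds for every $i$ and every $t$ which is not a height of $S$.
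There are a disc $D$ centered at $z_i$ and holomorphic trivializations over $D$ of the targets of $\sigma_{\nu,t}$ and $\sigma_t$ in which $\sigma_{\nu,t}\to\sigma_t$ locally uniformly on $D\setminus\{z_i\}$.
\end{definition}

In both cases limits are unique up to isomorphism.
For solutions this follows by applying the Arzel\`a--Ascoli theorem to the gauge transformations.
For modifications with two limits $\sigma_t$ and $\sigma_t'$, the map $\sigma_t'\sigma_t^{-1}$ is, on small circles, a uniform limit of holomorphic maps $D\to G^\C$; hence it extends across $z_i$.

\begin{theorem}\label{Thm_Homeo}
Let $\bp_\nu\to\bp$ and $x_\nu\in\overline\sM{}^\EBE(\bp_\nu,\bl)$.
\begin{enumerate}
\item
A subsequence of $(x_\nu)$ converges to an element of $\overline\sM{}^\EBE(\bp,\bl)$.
\item
The sequence $(x_\nu)$ converges to $x\in\overline\sM{}^\EBE(\bp,\bl)$ if and only if its scattering data converge to those of $x$.
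\item
With the topology defined by this convergence, $\overline\sM{}^\EBE(\bp,\bl)\to\overline\sM{}^\Hecke(\bp,\bl)$ is a homeomorphism.
\end{enumerate}
\end{theorem}

This is the picture of bubbling and of the fusion of 't~Hooft operators described in \cite[Section 10]{KW}.
For $\phi=0$ and fixed singular points it is essentially contained in \cite{Nor}.
The proof rests on the following compactness result, which makes no assumption about the singularities.

\begin{prop}\label{Prop_Compact}
Let $\bp_\nu\to\bp$, and let $x_\nu$ be solutions with singular points $\bp_\nu$.
Suppose that on every compact subset of $M$ the functions $|\xi_\nu|$ are uniformly bounded for large $\nu$.
Then a subsequence converges to a solution $x$ over $M$, and its scattering data converge to those of $x$.
\end{prop}

\begin{proof}
Set $Z:=\{z_1,\dots,z_\ell\}$.
Over compact subsets of $[0,1]\times(\Sigma\setminus Z)$, transport from $y=0$ identifies the mini-holomorphic Higgs bundles with the pullback of $(\sP_0,\varphi_0)$ for large $\nu$.
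The distances $d(h_\nu,h_0)$ are bounded there by \eqref{Eq_Xi}.

Let $D$ be a small closed disc centered at $z_i$, and let $J$ be a component of $\{y\in[0,1]:(y,z_i)\notin S\}$.
We claim that there are holomorphic frames in which $H_\nu^{\pm1}$ and $\Phi_\nu$ are bounded on compact subsets of $J\times D$.
If $0\in J$, use a frame of $\sP_0$.
Otherwise fix an interior point $t$ of $J$.
Proposition~\ref{Prop_Dirichlet}, applied with zero Higgs field, gives a flat metric on $\{t\}\times D$ with the same boundary values as $h_\nu$.
Hence there is a holomorphic frame with $H_\nu=1$ on $\{t\}\times\del D$.
In this frame $\Phi_\nu$ is bounded on $\del D$ by the first paragraph, and thus on $D$.

Let $J'\subset J$ be a compact interval containing $t$ in its interior.
The function $u:=d(H_\nu,1)$ satisfies $\Delta u\lesssim1$ and $|\del_yu|\lesssim1$ on $J'\times D$, and $u\lesssim1$ on $J'\times\del D$.
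Let $\chi\geq0$ be a smooth function supported in the interior of $J'$ with integral one.
The average $\bar u:=\int\chi u\,\rd y$ satisfies
\[
 \Delta_\Sigma\bar u\leq C-\int\chi'\del_yu\,\rd y\lesssim1.
\]
By the maximum principle $\bar u$ is bounded, and hence so is $u$.
This proves the claim.

The transition functions between a frame of $\sP_0$ and these frames represent the $\sigma_{\nu,t}$.
They and their inverses are bounded on compact subsets of $D\setminus\{z_i\}$, because $h_\nu$ is bounded in both frames.
By Montel's theorem and Proposition~\ref{Prop_Regularity}, after passing to a subsequence, the transition functions, the Higgs fields, and the metrics converge.
Their limits define a mini-holomorphic Higgs bundle over $M$ with a harmonic metric satisfying \eqref{Eq_BC}, that is, a solution $x$.
The scattering data converge by construction.
Interpolating between the transition functions with a cut-off function and taking polar decompositions yields the bundle isomorphisms required for $x_\nu\to x$.
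\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Homeo}]
At $y=0$, the first equation in \eqref{Eq_EBE} gives $\nabla_y\xi_\nu=*_\Sigma(F_{A_0}-\frac12[\phi_0\wedge\phi_0])$.
At a Dirac type singularity of type $\mu\leq\lambda$ we have $r|\xi_\nu|\to\frac12|\mu|\leq\frac12|\lambda|$.
Propositions~\ref{Prop_Bochner} and \ref{Prop_Max} therefore give
\begin{equation}\label{Eq_Universal}
 |\xi_\nu|\leq c(1-y)+\frac12\sum_i|\lambda_i|\,\cG_{p_{\nu,i}},
\end{equation}
with $c$ depending only on $(A_0,\phi_0)$.
Thus Proposition~\ref{Prop_Compact} applies.
The limit satisfies $|\xi|=O(r^{-1})$.
By Theorem~\ref{Thm_Main} it has a Dirac type singularity of some type $\mu_p$ at each $p\in S$.

To see that $\mu_p\leq\lambda_p$, let $V$ be an irreducible representation of $G^\C$, and let $N_V(\lambda)$ be the order of the pole of $z^\lambda$ acting on $V$.
The function $N_V$ is additive on dominant coweights.
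Moreover, $\mu\leq\lambda$ if and only if the loops $z^\mu$ and $z^\lambda$ are homotopic and $N_V(\mu)\leq N_V(\lambda)$ for all $V$.
Let $\eta_\nu$ be the transport of $x_\nu$ from the bottom to the top of a small cylinder around $p$.
In the frames constructed above, $\eta_\nu\to\eta_p$ uniformly on a circle, and
\[
 \prod_{p_i=p}(z-z_{\nu,i})^{N_V(\lambda_i)}\cdot\eta_\nu
\]
acts holomorphically on $V$.
On that circle $\eta_\nu$ is homotopic to $z^{\lambda_p}$.
Both properties pass to the limit.
This proves (1).

Every subsequence of $(x_\nu)$ thus has a further subsequence which converges, together with its scattering data, to some $x'\in\overline\sM{}^\EBE(\bp,\bl)$.
Either of the two conditions in (2) forces $x'=x$, by the uniqueness of limits and the injectivity in Theorem~\ref{Thm_Main}.
This proves (2).

Finally, let $\bp_\nu=\bp$.
The orders of the poles of the $\sigma_{\nu,t}$ are bounded.
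Hence convergence of the scattering data implies convergence of their Laurent coefficients, and thus convergence in the affine Grassmannians.
The argument of the previous paragraph now applies equally to the classical topology and proves (3).
\end{proof}

\section{Optimality}\label{Sec_Optimal}

\begin{proof}[Proof of Theorem~\ref{Thm_Optimal}]
The map in (1) is well-defined by Proposition~\ref{Prop_Growth} and surjective by Proposition~\ref{Prop_Exist}.
Suppose that $(P_0,A_0,\phi_0)$ is trivial.
Choose $p\in S$ and $0\neq\theta\in i\fg$.
Let $\cG$ be the Green's function with pole at $p$, Dirichlet condition at $y=0$, and Neumann condition at $y=1$.
On the trivial mini-holomorphic Higgs bundle, $H=\exp(\cG\theta)$ is harmonic and satisfies \eqref{Eq_BC}.
The field $2i\xi=(\del_y\cG)\theta$ is $O(r^{-2})$ and not identically zero.
This solution has the same scattering data as the trivial one.

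To prove (2), extend $r$ to a positive continuous function on $M$ comparable to the distance to $p$.
For coefficients $a_j$ to be chosen, consider the modifications
\[
 \eta_N:=\begin{pmatrix}1&\sum_{j=1}^Na_jz^{-j}\\0&1\end{pmatrix}
\]
from Example~\ref{Ex_Modifications}, and let $\xi_N$ be the scalar fields of the corresponding solutions.
The type of $\eta_N$ is at most $\mathrm{diag}(N,-N)$.
By \eqref{Eq_Universal}, $|\xi_0|\leq c$, and $|\xi_N|\leq C_N/r$ with $C_N$ independent of the $a_j$.
Choose $r_N>0$ such that $\varpi\geq C_N$ on $(0,r_N]$.

If $a_1,\dots,a_{N-1}$ are fixed and $a_N\to0$, then $|\xi_N|\to|\xi_{N-1}|$ uniformly on $\{r\geq r_N\}$ by Theorem~\ref{Thm_Homeo}.
We can therefore choose the coefficients inductively such that
\[
 0<|a_N|\leq1/N!\qquad\text{and}\qquad|\xi_N|\leq|\xi_{N-1}|+2^{-N}\ \text{ on }\{r\geq r_N\}.
\]
By induction, $|\xi_N|\leq\varpi(r)/r+c+1-2^{-N}$ on all of $M$.
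Proposition~\ref{Prop_Compact} yields a limiting solution with $|\xi|\leq\varpi(r)/r+c+1$.
Its scattering data are given by $\lim\eta_N$, which has an essential singularity.
By Proposition~\ref{Prop_Growth}, $|\xi|$ is not $O(r^{-1})$; hence the singularity is not of Dirac type.
\end{proof}

\end{document}
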